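\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\calP}{\mathcal P}
\newcommand{\BPP}{\overline{\mathcal P}}
\newcommand{\calX}{\mathcal X}
\newcommand{\calL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\bbC}{\mathbb C}
\newcommand{\wt}{\widetilde}

\title{Smoothing Twisted Canonical Divisors by Closed One-Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Chen's smoothability criteria for twisted canonical divisors on curves of pseudocompact type, treating holomorphic and meromorphic signatures together. We write down a differential near each node, extend it to a smooth closed one-form by cutoff functions, and let this form define the complex structure. No dimension count, normal form or merging of zeros is needed. As applications, we recover the sufficiency of the global residue condition on arbitrary stable curves, and Chen's smoothing theorem in the Hodge bundle.
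\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Away from its zeros and poles, an \emph{Abelian differential} provides charts on a Riemann surface, namely its local primitives. The differential thus determines the complex structure, and one can deform the surface by deforming the differential alone. In this paper we use this observation to decide when a nodal curve is a limit of smooth curves carrying differentials with prescribed zeros and poles.

Let $\mu=(m_1,\ldots,m_n)$ be a sequence of integers with sum $2g-2$. The \emph{stratum} $\calP(\mu)\subset\mathcal M_{g,n}$ consists of the smooth pointed complex curves $(C,z_1,\ldots,z_n)$ with $\sum m_jz_j\sim K_C$. Write $\BPP(\mu)$ for its closure in the Deligne-Mumford space $\BM_{g,n}$. We call $z_j$ a \emph{marked pole} if $m_j<0$. For curves with one separating node, Chen proved the following criterion.

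\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Chen}}]
\label{thm:one}
Let $(C_1\cup_qC_2,z_1,\ldots,z_n)\in\BM_{g,n}$, where $C_i$ is smooth of genus $g_i$. Put
$$D_i=\sum_{z_j\in C_i}m_jz_j+\Big(2g_i-2-\sum_{z_j\in C_i}m_j\Big)q.$$
Assume either that there is no marked pole or that neither $D_i$ is effective. Then this curve lies in $\BPP(\mu)$ if and only if $D_i\sim K_{C_i}$ for $i=1,2$.
\end{theorem}

The general statement concerns curves $C$ of \emph{pseudocompact type}, that is, curves whose dual graph becomes a tree when its loops are deleted. The loops correspond to \emph{self-nodes}, and the other edges to separating nodes. Let $q$ be a separating node on an irreducible component $C_v$. It divides $C$ into two sides. If $C'$ is the side containing $C_v$ and $g'$ is its arithmetic genus, set
$$s_{v,q}=2g'-2-\sum_{z_j\in C'}m_j.$$
The two integers attached to $q$ add up to $-2$. Define
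$$D_v=\sum_{z_j\in C_v}m_jz_j+\sum_{q}s_{v,q}\,q,$$
where $q$ runs over the separating nodes on $C_v$. This divisor has the same degree as the dualizing line bundle $K_{C_v}$. Following \cite{Chen}, we call $C_v$ \emph{holomorphic} if $D_v$ is effective and \emph{polar} otherwise, and we call $\sum m_jz_j$ a \emph{twisted canonical divisor} if $D_v\sim K_{C_v}$ for all $v$.

\begin{theorem}[{\cite[Theorems 4.13 and 4.19, Remarks 4.14 and 4.20]{Chen}}]
\label{thm:main}
Let $(C,z_1,\ldots,z_n)\in\BM_{g,n}$ be of pseudocompact type. If it lies in $\BPP(\mu)$, then $\sum m_jz_j$ is a twisted canonical divisor. The converse holds in each of the following cases:
\begin{enumerate}
\item[(i)] there is no marked pole, and exactly one component is holomorphic;
\item[(ii)] every component is polar.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof of these theorems. The substance lies in the converse, for which several proofs are known. Chen combines determinantal dimension bounds, Boissy's results on meromorphic strata (\cite{Boissy}), a surgery on flat surfaces, and induction on the number of components. Farkas and Pandharipande (\cite{FP}) extended the dimension theory to all stable curves. Gendron (\cite{Gendron}) plumbs the nodes in coordinates that put the differentials in normal form. His argument is already short when the residues at the nodes vanish, as they do in the holomorphic case of Theorem~\ref{thm:one}. The difficulty in the full statement is a nonzero residue at a node, which has to be passed on to the neighboring component without splitting the zeros there.

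Bainbridge, Chen, Gendron, Grushevsky, and M\"oller (\cite{BCGGM}) overcame this difficulty for all stable curves. Their analytic proof proceeds level by level: it adds a modification differential, restores normal forms on annuli, plumbs, and merges the zeros that the modification has dispersed. They also give a proof by slit constructions on flat surfaces. The shortest general proof we know is due to Temkin and Tyomkin (\cite{TT}). It works on Berkovich curves, classifies differentials on annuli by successive approximation, and solves an algebraic lifting problem with prescribed residues on each component. More recently Grushevsky, Holmes, and M\"oller (\cite{GHM}) obtained smoothability from the local structure of a logarithmic moduli stack.

Our proof replaces these steps by two formulas. Formula~\eqref{eq:node} gives a nowhere vanishing differential with prescribed period on an opened node, so no normal form is required. Formula~\eqref{eq:patch} extends the local differentials over the rest of the surface as a closed $C^\infty$ form, which we then declare to be holomorphic. Since $C^\infty$ forms can be cut off, the differential is not perturbed near its zeros, and they never split. All nodes are opened at once. The construction uses only the residue theorem, elementary de Rham theory, and the inverse function theorem.

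Some ingredients are borrowed. We keep track of periods by the \emph{residue function} of \cite{TT}, and Proposition~\ref{prop:open} is a complex analytic counterpart of their lifting theorem. The term $\theta_t$ in \eqref{eq:patch} plays the role of the modification differential of \cite{Gendron, BCGGM}. Deforming a translation structure by a small cocycle is the classical idea behind period coordinates (see e.g.\ \cite[Section 9]{MW}), and Carberry and Schmidt (\cite[Section 2]{CS}) patch local deformations of a curve with a differential when the periods stay fixed. The necessity part is the semicontinuity argument of \cite[Proposition 4.2]{Chen}, which we include for completeness. Our contribution is the direct construction of the smoothing.

The paper is arranged in the following way. In Section~\ref{sec:prelim} we prove a patching lemma. In Section~\ref{sec:DM} we prove Theorems~\ref{thm:one} and~\ref{thm:main}, and note that the same argument gives the smoothing theorem of \cite{BCGGM}. In Section~\ref{sec:hodge} we deduce \cite[Theorem 1.1]{Chen}. The applications in \cite{Chen} to spin parity and Weierstrass points are not discussed here.

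\section{Preliminaries}
\label{sec:prelim}

\subsection{Collars and periods}
\label{subsec:collars}

Throughout, $\Delta$ is a disk around $0$ in the $t$-plane, which we shrink when necessary. Let $S$ be a compact connected Riemann surface and $P\subset S$ a nonempty finite set. Take coordinates $x_p$ centered at the points $p\in P$, defined on disjoint disks $\{|x_p|\leq3\epsilon\}$. Put
$$S^\circ=S\setminus\bigcup_{p\in P}\{|x_p|\leq\epsilon\},\quad A_p=\{\epsilon<|x_p|<3\epsilon\},\quad A'_p=\{\epsilon<|x_p|<2\epsilon\}.$$
The \emph{period} of a closed one-form $\beta$ on the collar $A_p$ is $\frac1{2\pi i}\oint_{|x_p|=2\epsilon}\beta$. It vanishes if and only if $\beta$ is exact on $A_p$.

\subsection{Closed one-forms and translation surfaces}

The following lemma says that a deformation of a differential on the collars extends over $S^\circ$ as soon as it obeys the residue theorem.

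\begin{lemma}
\label{lem:patch}
Let $\eta$ be a nowhere vanishing holomorphic differential on $S^\circ$. For each $p\in P$, let $\beta_{p,t}$ be a holomorphic family of nowhere vanishing differentials on $A_p$ with $\beta_{p,0}=\eta$. Suppose that for every $t\in\Delta$ the periods of the $\beta_{p,t}$ add up to zero.

Then, after shrinking $\Delta$, there is a complex structure on $S^\circ\times\Delta$ for which the projection to $\Delta$ is a holomorphic submersion, together with a nowhere vanishing holomorphic relative differential $\alpha$. On $S^\circ\times\{0\}$ and on $A'_p\times\Delta$ the complex structure is the given one, and $\alpha$ equals $\eta$ and $\beta_{p,t}$, respectively.
\end{lemma}

\begin{proof}
Let $e_p(t)$ be the period of $\beta_{p,t}-\eta$. These functions are holomorphic, vanish at $0$, and add up to zero. Fix $p_0\in P$. For $p\neq p_0$ choose a smooth closed one-form $\xi_p$ on $S^\circ$ with period $1$ on $A_p$, period $-1$ on $A_{p_0}$, and period $0$ on the other collars, for instance a differential of the third kind. Then $\theta_t=\sum_{p\neq p_0}e_p(t)\xi_p$ has period $e_p(t)$ on $A_p$ for all $p\in P$. Hence
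$$\beta_{p,t}-\eta-\theta_t=dF_{p,t}\quad\text{on }A_p,$$
where $F_{p,t}$ is obtained by integrating from a fixed point of $A_p$. Note that $\theta_0=0$ and $F_{p,0}=0$. Take a smooth function $\chi_p$ on $S^\circ$, supported in $A_p$ and equal to $1$ on $A'_p$, and define
\begin{equation}
\label{eq:patch}
\alpha_t=\eta+\theta_t+\sum_{p\in P}d(\chi_pF_{p,t}).
\end{equation}
This is a closed one-form on $S^\circ$ whose coefficients are smooth on $S^\circ\times\Delta$ and holomorphic in $t$. It satisfies $\alpha_0=\eta$, and $\alpha_t=\beta_{p,t}$ on $A'_p$. Therefore $i\alpha_t\wedge\overline{\alpha_t}>0$ on the $A'_p$. Their complement in $S^\circ$ is compact, so for small $t$ the inequality holds on all of $S^\circ$.

For a disk $U\subset S^\circ$ and a point $b\in U$, consider the map
$$U\times\Delta\to\bbC\times\Delta,\qquad(s,t)\mapsto(w,t)=\Big(\int_b^s\alpha_t,\ t\Big).$$
By the inequality it is a local diffeomorphism. Two such maps differ locally by $(w,t)\mapsto(w+c(t),t)$, where $c(t)$ is the integral of $\alpha_t$ along a fixed path and hence is holomorphic. These maps thus define a complex structure, in which $\alpha=dw$. On $S^\circ\times\{0\}$ and on $A'_p\times\Delta$ they are holomorphic for the given structure, so there the two structures agree.
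\end{proof}

\section{Degenerations in the Deligne-Mumford space}
\label{sec:DM}

\subsection{Twisted canonical divisors}

We begin with the easy direction.

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity]
Let $\calX\to B$ be a versal deformation of the pointed curve $C$, with marked sections $Z_j$. Let $q$ be a separating node with sides $C'$ and $C''$, and let $s'_q$ be the integer $s_{v,q}$ of the side $C'$. Over the divisor in $B$ where $q$ persists, the family is a union of two Cartier divisors $Y'_q\supset C'$ and $Y''_q\supset C''$ of $\calX$, whose sum is principal. Thus $\OO(Y''_q)$ restricts to $\OO(q)$ on $C'$ and to $\OO(-q)$ on $C''$. It follows that
$$\calL=\omega_{\calX/B}\Big(-\sum_jm_jZ_j-\sum_q(s'_q+1)Y''_q\Big)$$
restricts on each $C_v$ to the degree zero line bundle $K_{C_v}(-D_v)$.

The bundle $\calL$ is trivial on the fibers that belong to $\calP(\mu)$. If $C\in\BPP(\mu)$, then by semicontinuity $\calL|_C$ has a nonzero section. On each component the degree is zero, so this section vanishes there either identically or nowhere. As $C$ is connected, it vanishes nowhere. Hence $D_v\sim K_{C_v}$ for all $v$.
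\end{proof}

\subsection{Opening the nodes}
\label{subsec:open}

Let $(C,z_1,\ldots,z_n)$ be any stable pointed curve. The \emph{special points} on the normalization $\wt C_v$ of a component are the marked points and the preimages of nodes. Suppose we are given, for each $v$, a meromorphic differential $\eta_v$ on $\wt C_v$ and an integer $h_v\geq0$, called the \emph{depth}. The smoothed differential will be close to $t^{h_v}\eta_v$ along $C_v$. For a special point $p\in\wt C_v$, write $h_p=h_v$ and let $r_p$ be the residue of $\eta_v$ at $p$. We assume the following.
\begin{itemize}
\item[(A1)] The differential $\eta_v$ has order $m_j$ at each $z_j\in C_v$, and has no zeros or poles outside the special points.
\item[(A2)] The preimages of each node can be labeled $p,p'$ so that the orders there are $\kappa-1$ and $-\kappa-1$, respectively, and $h_{p'}-h_p=a\kappa$. Here $\kappa\geq0$ and $a\geq1$ are integers depending on the node. If $\kappa=0$, then $r_p+r_{p'}=0$.
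\end{itemize}
A \emph{residue function} assigns to each special point $p$ a polynomial $\rho_p(t)$, which will be the period of the smoothed differential around $p$, such that:
\begin{itemize}
\item[(R1)] $\rho_p\equiv t^{h_p}r_p\pmod{t^{h_p+1}}$ for all $p$;
\item[(R2)] $\rho_p+\rho_{p'}=0$ at each node, and $\rho_{z_j}=0$ if $m_j\geq0$;
\item[(R3)] $\sum_{p\in\wt C_v}\rho_p=0$ for all $v$.
\end{itemize}

\begin{proposition}
\label{prop:open}
In the above setting, if a residue function exists, then $(C,z_1,\ldots,z_n)\in\BPP(\mu)$.
\end{proposition}

\begin{proof}
By (R1), $e_p=t^{-h_p}\rho_p-r_p$ is a polynomial vanishing at $0$. We first define the family and a relative differential $\omega$ near the special points, in coordinate disks of a small radius $3\epsilon$. We drop the subscript of $\eta_v$.

\emph{Marked points.} Let $x$ be a coordinate centered at $p=z_j$. On $\{|x|<3\epsilon\}\times\Delta$ put
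$$\omega=t^{h_p}\Big(\eta+e_p(t)\frac{dx}x\Big).$$
Its period on $A_p$ is $\rho_p$. If $m_j\geq0$, then $e_p=0$. If $m_j<0$, then $e_p(t)\,dx/x$ is $\eta$ times a holomorphic function of $(x,t)$ vanishing at $t=0$. In both cases, for small $\epsilon$ and $\Delta$, the divisor of $\omega$ on a fiber with $t\neq0$ is $m_jz_j$.

\emph{Nodes.} Take coordinates $x$ and $y$ centered at $p$ and $p'$, and write
$$\eta=x^\kappa f_1(x)\frac{dx}x,\qquad\eta=-y^{-\kappa}f_2(y)\frac{dy}y.$$
We may assume that $f_1(0)=f_2(0)=c\neq0$. Indeed, for $\kappa>0$ we rescale $x$, and for $\kappa=0$ this is the condition $r_p+r_{p'}=0$. On the surface $\{xy=t^a,\ |x|,|y|<3\epsilon\}$ put
\begin{equation}
\label{eq:node}
\begin{gathered}
u=f_1(x)+f_2(y)-c-e_{p'}(t)\,y^\kappa,\\
\omega=t^{h_p}x^\kappa u\,\frac{dx}x=-t^{h_{p'}}y^{-\kappa}u\,\frac{dy}y.
\end{gathered}
\end{equation}
The two expressions for $\omega$ agree because $h_{p'}-h_p=a\kappa$. Since $u=c$ at the origin, $u$ has no zeros for small $\epsilon$ and $\Delta$. We also require $|t|^a<\epsilon^2$, so that $A_p\times\Delta$ and $A_{p'}\times\Delta$ are disjoint open subsets of this surface.

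To compute the period of $\omega$ on $A_{p'}$, substitute $x=t^a/y$. The series $f_1(t^a/y)-c$ contains only negative powers of $y$ and contributes nothing. The remaining terms give $t^{h_{p'}}(r_{p'}+e_{p'})=\rho_{p'}$. For $t\neq0$ the circles $|x|=2\epsilon$ and $|y|=2\epsilon$ go around the same annulus in opposite directions, so the period on $A_p$ is $-\rho_{p'}=\rho_p$.

\emph{Patching.} For every special point $p\in\wt C_v$, the above formulas show that $\beta_{p,t}=t^{-h_v}\omega$ is a holomorphic family of nowhere vanishing differentials on $A_p$, equal to $\eta_v$ at $t=0$. Its period is $t^{-h_v}\rho_p$. By (R3), Lemma~\ref{lem:patch} applies to $S=\wt C_v$ and gives a complex structure and a relative differential $\alpha_v$ on $\wt C_v^\circ\times\Delta$. Put $\omega=t^{h_v}\alpha_v$ there.

Now restrict the local pieces to radius $2\epsilon$, and glue them to the $\wt C_v^\circ\times\Delta$ along the sets $A'_p\times\Delta$. On these sets the complex structures agree, and so do the differentials. We obtain a holomorphic map $\calX\to\Delta$ with $n$ holomorphic sections. Topologically it is the usual plumbing family, so it is Hausdorff and proper. Analytically it is locally a submersion or of the form $xy=t^a$. It is therefore a family of stable pointed curves, with central fiber $(C,z_1,\ldots,z_n)$. For $t\neq0$ the fiber is smooth and the divisor of $\omega$ on it is $\sum m_jz_j$. So the induced map $\Delta\to\BM_{g,n}$ sends $\Delta\setminus\{0\}$ into $\calP(\mu)$.
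\end{proof}

\subsection{Smoothing twisted canonical divisors}
\label{subsec:smoothing}

It remains to find a residue function. Start with $\rho_p=t^{h_p}r_p$, which satisfies (R1), and satisfies (R3) by the residue theorem. At each node with $\kappa>0$, replace $\rho_p=0$ by $-\rho_{p'}$. Now (R1) and (R2) hold, but each component has acquired a \emph{defect} $\delta_v=\sum_{p\in\wt C_v}\rho_p$. It is divisible by $t^{h_v+1}$, because $h_{p'}>h_p$ at these nodes.

We can \emph{move} an amount $\delta\in\bbC[t]$ of defect across a node, by subtracting $\delta$ from $\rho$ at one preimage and adding it at the other. We can also \emph{discard} it at a marked pole, by subtracting $\delta$ from $\rho$ there. Both operations preserve (R2). They preserve (R1) if the order of vanishing of $\delta$ at $0$ exceeds the depths of the components involved. Our task is to get rid of all defects in this way.

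\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
Choose a meromorphic section $\eta_v$ of $K_{C_v}$ with divisor $D_v$. As a differential on $\wt C_v$, it has simple poles with opposite residues at the preimages of each self-node. The separating nodes are the edges of a tree. Hence we can rescale the $\eta_v$ so that the residues are opposite at each separating node with $\kappa=0$, and we can choose depths with $h_{p'}-h_p=\kappa$ at each node. Then (A1) and (A2) hold with $a=1$.

We claim that from any component there is a path of nonincreasing depth to a component that is holomorphic or contains a marked pole. As long as the current component $C_w$ is of neither kind, leave it through a separating node where $\eta_w$ has a pole, other than the node of entry. Such a step does not increase the depth. To see that an exit exists, note that $\eta_w$ has a pole at some separating node, since $C_w$ is polar and has no marked pole. If this is the node of entry, then both branches have poles there, so both poles are simple. The residues at self-nodes cancel, and so the residue theorem gives a pole of $\eta_w$ at another separating node. A walk in a finite tree that never turns back must stop, which proves the claim.

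Move each of the original defects $\delta_v$ along such a path starting at $C_v$. This is allowed since $t^{h_v+1}$ divides $\delta_v$. In case (ii) the path ends at a component with a marked pole, where we discard $\delta_v$. In case (i) all paths end at the unique holomorphic component, so no other component has a defect left. Neither has that one, because by (R2) the sum of all $\rho_p$ is zero when there is no marked pole. In both cases we obtain a residue function, and Proposition~\ref{prop:open} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We only need to check that case (i) of Theorem~\ref{thm:main} applies when there is no marked pole and $D_i\sim K_{C_i}$ for $i=1,2$. The coefficients of $q$ in $D_1$ and $D_2$ add up to $-2$, and by the residue theorem neither equals $-1$. So exactly one $D_i$ is effective.
\end{proof}

\begin{example}
In Theorem~\ref{thm:one} the residue function can be written down at once. Without marked poles it is identically zero. If $\kappa=0$, take $h_1=h_2=0$ and $\rho=r$. Otherwise we may suppose that $p\in C_1$, $p'\in C_2$, $h_1=0$ and $h_2=\kappa>0$. Since $C_1$ is polar, it contains a marked pole $z$. Then
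$$\rho_p=-t^\kappa r_{p'},\qquad\rho_z=r_z+t^\kappa r_{p'},$$
and all other special points keep their initial values.
\end{example}

\subsection{Curves of non-pseudocompact type}

Proposition~\ref{prop:open} makes no assumption on the dual graph. It therefore also gives the sufficiency of the \emph{global residue condition} in \cite[Theorem 1.3]{BCGGM}. A level graph in the sense of that paper yields depths as in (A2): number the levels $0,1,2,\ldots$ from the top, and multiply by a common multiple of the positive integers $\kappa$.

\begin{corollary}
Let $(C,z_1,\ldots,z_n)$ be a stable pointed curve with differentials and depths satisfying \textup{(A1)} and \textup{(A2)}. Let $C_{<k}$ be the union of the components of depth less than $k$. Suppose that for every $k$ and every connected component $Y$ of $C_{<k}$ without marked poles we have $\sum r_{p'}=0$, summing over the nodes that join $Y$ to components of depth $k$. Then $(C,z_1,\ldots,z_n)\in\BPP(\mu)$.
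\end{corollary}

\begin{proof}
Consider the terms of degree $k$ in the defects of Section~\ref{subsec:smoothing}. They occur only on $C_{<k}$, and can be moved freely within each connected component $Y$ of $C_{<k}$. Their sum over $Y$ is $-t^k\sum r_{p'}$. If $Y$ contains a marked pole, discard them there. Otherwise collect them on one component, where they cancel. Doing this for all $k$ produces a residue function.
\end{proof}

\section{Degenerations in the Hodge bundle}
\label{sec:hodge}

Let $\omega_0$ be a section of the dualizing line bundle of a stable curve $C$, not identically zero on any component. Let $a_i$ be the orders of its zeros in the smooth locus. At each node $q_j$ where it has no pole, let $b'_j,b''_j\geq0$ be its orders on the two branches.

\begin{corollary}[{\cite[Theorem 1.1]{Chen}}]
In the Hodge bundle over $\BM_g$, the point $(C,\omega_0)$ is a limit of holomorphic differentials on smooth curves with zeros of orders $(\ldots,a_i,\ldots,b'_j+1,b''_j+1,\ldots)$.
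\end{corollary}

\begin{proof}
For each $q_j$ put $k=b'_j+1$ and $l=b''_j+1$, and consider on $\mathbb P^1$ the differential
$$\frac{(w-1)^k(w-\lambda)^l}{w^{l+1}}\,dw.$$
Its residue at $0$ is $(-1)^k\sum_\nu\binom k\nu\binom l\nu\lambda^\nu$. Let $\lambda$ be a root of this nonconstant polynomial. Then $\lambda\neq0,1$, and the differential has poles of order $k+1$ at $\infty$ and $l+1$ at $0$, both without residue. Insert this $\mathbb P^1$ at $q_j$, attaching $\infty$ to the branch of order $b'_j$ and $0$ to the other branch. Mark the points $1$ and $\lambda$, and give the new component depth $kl$. On the components of $C$ use the differential $\omega_0$ and depth $0$, and mark the zeros in the smooth locus.

Then (A1) and (A2) hold, and $\rho_p=t^{h_p}r_p$ is a residue function. The form $\omega$ constructed in Proposition~\ref{prop:open} is a holomorphic section of the relative dualizing line bundle, and has the required zeros for $t\neq0$. At $t=0$ it equals $\omega_0$ on the components of $C$ and vanishes on the inserted ones. Forgetting the marked points contracts the latter, so the limit in the Hodge bundle is $(C,\omega_0)$.
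\end{proof}

\end{document}
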